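# N-extended superalgebras with p-form charges: a complete classification under positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real finite-dimensional superalgebras generated by spinor supercharges are classified for every dimension $D\ge3$ and every $N$, under the sole condition that no non-trivial sum of squares of supercharges vanishes. The $p$-form charges may be non-central and linearly dependent, and the algebra need not be semisimple. For $D\geq4$ every solution is built from one explicit family of matrix algebras over $\mathbb R,\mathbb C,\mathbb H$ and, if $D\le6$, from $F(4)$. The cases $D=11$, $9$ and $3$ are worked out, the last with all its additional solutions.

## Introduction

The theorem of Haag, Łopuszański and Sohnius [1] and Nahm's classification [2] describe the supersymmetry algebras whose even part consists of space-time and internal symmetries. Extended objects escape this hypothesis, because their charges are $p$-forms and enter the anticommutator of the supercharges [3]. One is led to ask which algebras are possible when such charges are admitted and may act on the supercharges.

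Several partial answers are known. Van Holten and Van Proeyen [4] studied $N=1$. Lugo [5] solved the Jacobi identities for any $N$ in $D=3,9 \bmod 8$ and found one family, labelled by a matrix $\mu$. His derivation treats all the $p$-form charges as linearly independent. Charges that commute with the supercharges are described in [6], simple superalgebras in [7], and non-central scalar charges in [2, 8]. On the side of unitary representations, Neeb and Salmasian [9] used the cone of squares of odd elements to restrict the simple and semisimple algebras, and Azam and Neeb [10] treated the compact ones.

In this paper these restrictions are replaced by positivity, which holds whenever the supercharges are faithfully represented by hermitian operators. It also holds whenever the charges are independent, so the algebras of [5] are a special case. The simple algebras that occur are known. What is new, to my knowledge, is the complete list, including the radicals and the possible couplings between different pieces. The use of the cone comes from [9], and Lemma 2 adapts a standard argument about Lie algebras with invariant cones [11].

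Appendix A extracts what is needed from the classification of simple superalgebras. Appendix B contains the proof for $D=3$.

## The positive superalgebras

Let $\mathfrak s=\mathfrak{so}(1,D-1)$ with $D\ge3$. A real $\mathfrak s$-module is *spinorial* if its complexification is a sum of spin or half-spin modules. A *supersymmetry algebra* is a finite-dimensional real Lie superalgebra
$$\mathfrak g=\mathfrak g_0\oplus V,\qquad \mathfrak g_0=[V,V],$$
on which $\mathfrak s$ acts by even derivations, with the odd part $V$ spinorial. The bracket on $V$ is the anticommutator, so $\mathfrak g_0$ consists of $p$-forms. The Lorentz generators may or may not be among them. An element is *central* if it commutes with $\mathfrak g$, even if it carries Lorentz indices.

The algebra is *positive* if
$$\sum_a[x_a,x_a]=0,\quad x_a\in V\quad\Longrightarrow\quad\text{all }x_a=0 .\tag{1}$$
Then the convex hull of the squares of unit vectors is compact and misses $0$. Hence the cone $W$ of sums of squares is closed and pointed, and there is a linear functional $\lambda$ on $\mathfrak g_0$ with $\lambda([x,x])>0$ for $x\ne0$.

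A *central sum* of positive algebras $\mathfrak a_1,\dots,\mathfrak a_k$ is a quotient $(\mathfrak a_1\oplus\dots\oplus\mathfrak a_k)/\mathfrak z$, where $\mathfrak z$ is an $\mathfrak s$-invariant central subspace containing no non-zero sum of squares. It is again positive. Two kinds of summand will be needed.

**Matrix algebras.** Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$. Let $\mathfrak s$ act $\mathbb F$-linearly and spinorially on $B=\mathbb F^n$, preserving a form $b^\dagger\Omega c$ with $\Omega^\dagger=-\Omega$. The matrix $\Omega$ may be singular. Take for $V$ the $n\times M$ matrices over $\mathbb F$, with $M\geq1$. On pairs $(Z,r)$, with $Z$ hermitian $n\times n$ and $r$ anti-hermitian $M\times M$, set
$$\begin{aligned}
[x,y]&=(xy^\dagger+yx^\dagger,\;x^\dagger\Omega y+y^\dagger\Omega x),\\
[(Z,r),x]&=Z\Omega x-xr,\\
[(Z,r),(Z',r')]&=(Z\Omega Z'-Z'\Omega Z,\;[r,r']).
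\end{aligned}\tag{2}$$
The last two lines define a Lie algebra and a module. Expanding $[(Z,r),[x,x]]$ shows that the first line is equivariant, and
$$[[x,x],x]=2(xx^\dagger\Omega x-xx^\dagger\Omega x)=0 .$$
So the Jacobi identities hold. The *matrix algebra* is the subalgebra $V\oplus[V,V]$. An element $X\in\mathfrak s$ acts by $x\mapsto Xx$ and $(Z,r)\mapsto(XZ+ZX^\dagger,0)$. Positivity follows by taking $\lambda={\rm tr}\,Z$.

For invertible $\Omega$ these algebras are $\mathfrak{osp}(M|n,\mathbb R)$, $\mathfrak{su}(\frac n2,\frac n2|M)$ and $\mathfrak{osp}^*(2n|2M)$. A non-zero singular $\Omega$ adds a Heisenberg superalgebra as an ideal. For $\mathbb F=\mathbb R$, $M=1$, $\Omega=0$ one gets the *flat* algebra $V\oplus S^2V$, in which all charges are central.

**The algebra $F(4)$.** This will mean the real form with even part $\mathfrak{so}(2,5)\oplus\mathfrak{su}(2)$, with either sign of the odd bracket. The Lorentz algebra acts through an embedding in $\mathfrak{so}(2,5)$ for which $V$ is spinorial. Such embeddings exist exactly for $D\le6$. The subalgebra $\mathfrak{so}(2)\oplus\mathfrak{so}(5)\oplus\mathfrak{su}(2)$ is compact and irreducible on $V$. The $\mathfrak{so}(2)$ component of $[x,x]$ is a non-zero invariant quadratic form, so it is definite and the algebra is positive.

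**Theorem 1.** *For $D\ge4$ the positive supersymmetry algebras are exactly the central sums of matrix algebras and, when $D\le6$, of copies of $F(4)$.*

That these central sums are positive has just been checked. The next two sections prove the converse.

## Jacobi identities and positivity

Throughout this section $D\geq3$ and $\mathfrak g$ is positive. I write $vx=[v,x]$ for $v\in\mathfrak g_0$ and $x\in V$.

Choose a Levi subalgebra of $\mathfrak s\ltimes\mathfrak g_0$ containing $\mathfrak s$. It has the form $\mathfrak l\oplus\mathfrak s_\infty$, where $\mathfrak l$ is a Levi subalgebra of $\mathfrak g_0$ and $\mathfrak s_\infty\cong\mathfrak s$. Let $\mathfrak l_1,\dots,\mathfrak l_k$ be the simple ideals of $\mathfrak l$ to which $\mathfrak s$ projects non-trivially, and let $\mathfrak s_j\subset\mathfrak l_j$ be the projections. Since $\mathfrak s$ is simple, it is the diagonal of the commuting copies $\mathfrak s_1,\dots,\mathfrak s_k,\mathfrak s_\infty$.

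**Lemma 1.** *One has $V=V_1\oplus\dots\oplus V_k\oplus V_\infty$, where $\mathfrak s_j$ acts spinorially on $V_j$ and annihilates the other summands. For finite $j$, $\mathfrak l_j$ preserves $V_j$ and annihilates the other summands.*

*Proof.* An irreducible constituent of $V_{\mathbb C}$ under $\bigoplus\mathfrak s_j$ is a tensor product. Its restriction to $\mathfrak s$ contains the module whose highest weight is the sum of those of the factors. A spin weight is fundamental, so exactly one factor is non-trivial, and it is a spin module.

The algebra $\mathfrak l_j$ commutes with $\mathfrak s_i$ for $i\neq j$, so it preserves all summands. The kernel of its action on $V_i$, $i\ne j$, is an ideal containing $\mathfrak s_j$, hence is $\mathfrak l_j$. ∎

Let $K\in\mathfrak s$ be a boost, normalized to have eigenvalues $\pm1$ on $V$. Its component $K_j\in\mathfrak s_j$ has eigenvalues $\pm1$ on $V_j=V_j^+\oplus V_j^-$ and $0$ on the other summands.

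Put $\mathfrak n=[\mathfrak s\ltimes\mathfrak g_0,\,{\rm rad}\,\mathfrak g_0]$. This is a nilpotent ideal, and it acts nilpotently in every finite-dimensional module of $\mathfrak s\ltimes\mathfrak g_0$. As a module for the Levi subalgebra, $\mathfrak g_0/\mathfrak n$ is $\mathfrak l$ plus a trivial module. Consequently:

(∗) *A joint eigenvector of the $K_j$ in $\mathfrak g_0$ lies in $\mathfrak n$ if its $K_\infty$-weight is non-zero, or if two of its weights are non-zero.*

**Lemma 2.** *The ideal $[\mathfrak n,\mathfrak n]$ is central, $\mathfrak nV\subset V_\infty$ and $\mathfrak nV_\infty=0$. For $v\in\mathfrak n$ and $x\in V$,*
$$2[vx,vx]=[v,[v,[x,x]]].\tag{3}$$

*Proof.* Suppose $v^dx\ne0=v^{d+1}x$. By (1), the polynomial
$$e^{t\,{\rm ad}\,v}[x,x]=[e^{tv}x,e^{tv}x]$$
has degree exactly $2d$. If $v$ lies in an abelian ideal of $\mathfrak g_0$, the degree is at most one. Then $v$ annihilates $V$ and is central.

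If $\mathfrak n$ had nilpotency class $c\ge3$, the term of index $c-1$ in its lower central series would be an abelian ideal that is not central. So $[\mathfrak n,\mathfrak n]$ is abelian, hence central. For any $v\in\mathfrak n$ the degree above is then at most two. Thus $v^2x=0$, and (3) follows.

By (3) the square of $w=vx$ is central. For finite $j$, its components of $K_j$-weight $\pm2$ therefore vanish. They are the squares of the components of $w$ in $V_j^\pm$, so $w\in V_\infty$. Finally, if $x\in V_\infty^\pm$ then $[x,x]\in\mathfrak n$ by (∗). The right side of (3) vanishes, and so $vx=0$. ∎

**Lemma 3.** *For finite $j$, $\mathfrak p_j=V_j\oplus[V_j,V_j]$ is a subalgebra, and it is simple modulo its centre. Its even part is $\mathfrak l_j\oplus\mathfrak r_j$. Here $\mathfrak l_j$ is of hermitian type, while $\mathfrak r_j$ commutes with $\mathfrak l_j$ and preserves an inner product on $V_j$.*

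*Proof.* The space $[V_j,V_j]$ commutes with $\mathfrak s_i$ for $i\ne j$, so it preserves $V_j$. It is $\mathfrak l_j$-invariant and contains every element of $\mathfrak g_0$ of $K_j$-weight $2$. Hence it contains $\mathfrak l_j$.

By Lemma 2, $\mathfrak n\cap[V_j,V_j]$ annihilates $V_j$, so it commutes with $\mathfrak l_j$. The only non-trivial $\mathfrak l_j$-constituent of $\mathfrak g_0/\mathfrak n$ is $\mathfrak l_j$. This gives the decomposition $\mathfrak l_j\oplus\mathfrak r_j$.

It follows that $[V_j^\pm,V_j^\pm]\subset\mathfrak l_j$. So $\mathfrak r_j$ preserves the inner products $\lambda([x,y])$ on $V_j^+$ and on $V_j^-$. Also, $W\cap\mathfrak l_j$ is a non-zero closed pointed invariant convex cone. By the Kostant–Vinberg theorem [12], a simple real Lie algebra with such a cone is hermitian.

An ideal of $\mathfrak p_j$ with zero odd part is central. Any other ideal contains a non-zero $x\in V_j^+$, and with it $0\ne[x,x]\in\mathfrak l_j$. It then contains $\mathfrak l_j$ and $\mathfrak l_jV_j=V_j$, so it is $\mathfrak p_j$. ∎

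For finite $j$ define
$$E_j=[V_j,V_\infty],\qquad U_j=[E_j,V_j],\qquad V'=\{u\in V_\infty:[V_j,u]=0\text{ for all finite }j\}.$$
By (∗) and Lemma 2, $E_j\subset\mathfrak n$, $U_j\subset V_\infty$ and $E_jV_\infty=0$. The Jacobi identity then gives, for $v\in E_j$, $x\in V_j$ and $u\in V_\infty$,
$$[vx,u]=[v,[x,u]].\tag{4}$$
This element lies in $[\mathfrak n,\mathfrak n]$, so $[U_j,V_\infty]$ is central.

**Lemma 4.** *One has $V_\infty=U_1\oplus\dots\oplus U_k\oplus V'$. The spaces $V_j\oplus U_j$ and $V'$ are the odd parts of mutually commuting $\mathfrak s$-invariant ideals, and $\mathfrak g$ is a central sum of these.*

*Proof.* Let $i\ne j$ be finite. By (∗), $[V_i,V_j]\subset\mathfrak n$. A weight vector $v$ in $[V_i,V_j]$ or in $E_j$ has $K_j$-weight $\pm1$. So $vV_i$ has $K_j$-weight $\pm1$ and lies in $V_\infty$, which forces $vV_i=0$. Then $v$ commutes with $K_i\in[V_i,V_i]$. For $v\in[V_i,V_j]$ this means $v=0$. Hence $V_i$ commutes with $V_j$ and $E_j$, and therefore with $U_j$.

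Give $V_\infty$ the inner product $\lambda([u,u'])$. I claim that
$$U_j^\perp=\{u\in V_\infty:[V_j,u]=0\}.$$
The inclusion $\supset$ follows from (4). Conversely, let $u\perp U_j$, $x\in V_j$ and $v_0=[x,u]$. By (4), $\lambda([v,v_0])=0$ for all $v\in E_j$. Take $v=[v_0,[x',x']]$ with $x'\in V_j$. This lies in $E_j$, because $[V_j,V_j]$ preserves $V_j$ and $V_\infty$. Equation (3) now gives $v_0x'=0$. So $v_0$ commutes with $K_j$, which is invertible on $E_j$, and $v_0=0$.

The claim shows that the $U_j$ are mutually orthogonal, with common orthogonal complement $V'$. By (4), $U_j$ commutes with $V'$ and with the other $U_i$. The space $V_j\oplus U_j$ is closed under $[[\cdot,\cdot],\cdot]$ by the definitions and the Jacobi identity. So is $V'$, because $[V',V']$ commutes with all $V_j$ and $\mathfrak s_j$ for finite $j$.

The direct sum of the resulting ideals maps onto $\mathfrak g$, bijectively on odd parts. The kernel is thus central, and by (1) it contains no non-zero sum of squares. ∎

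## The general solution

It remains to identify the ideals of Lemma 4.

**The ideal generated by $V'$.** Write $L(x,y)$ for the action of $[x,y]$ on $V'$. By (∗) the non-scalar Lorentz components of $[V',V']$ lie in $\mathfrak n$. They annihilate $V'$ and so are central. Hence $L(x,y)$ commutes with $\mathfrak s$. It also vanishes if $x,y$ have the same $K$-weight, and it is skew for the inner product $\lambda([\cdot,\cdot])$ on $V'^+$.

For $x,x'\in V'^+$ and $y\in V'^-$ the Jacobi identity reads
$$L(x,y)x'=-L(x',y)x .$$
If $D\ge4$ there is a rotation generator $J\in\mathfrak s$ commuting with $K$, with $J^2=-1$ on $V$. After averaging $\lambda$ over $e^{tJ}$, the operator $J$ is skew too. Now
$$L(Jx,y)x'=-L(x',y)Jx=JL(x,y)x' .$$
On $V'^+$ the operator $L(Jx,y)$ is skew. But $JL(x,y)$ is a product of commuting skew operators, so it is symmetric. Both therefore vanish. The same argument applies to $V'^-$, so $L=0$ and the ideal is a central quotient of a flat algebra.

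**The ideal generated by $V_j\oplus U_j$.** Assume $\mathfrak l_j\not\cong\mathfrak{sl}(2,\mathbb R)$, which is automatic for $D\ge4$. By Lemma 3 and Appendix A, $\mathfrak p_j$ agrees modulo centres either with $F(4)$ or with a matrix algebra having an invertible form $\Omega_1$.

Consider first the matrix case. Put $B_1=\mathbb F^n$ and $\omega(b,c)=b^\dagger\Omega_1c$. Write $be_i\in V_j$ for the matrix with $b$ in column $i$ and zeros elsewhere. The two eigenspaces of $K_j$ in $B_1$ are totally isotropic, so $n$ is even. Since $n=2$ gives $\mathfrak l_j=\mathfrak{sl}(2,\mathbb R)$, we have $n\ge4$.

Thus $B_1$ is an irreducible real $\mathfrak l_j$-module with commutant $\mathbb F$. Every $\mathfrak l_j$-invariant real bilinear form on $B_1$ is then a real-linear function of $\omega$. In particular, the $\mathfrak r_j$ component of $[x,y]$ is a linear function of $x^\dagger\Omega_1y+y^\dagger\Omega_1x$. The $\mathfrak l_j$ component is already determined in the simple quotient. So $\mathfrak p_j$ is a central quotient of the matrix algebra.

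As an $\mathfrak l_j$-module, $E_j$ is a quotient of $V_j\otimes V_\infty$. Hence $E_j=B_1\otimes_{\mathbb F}Y$ for a left $\mathbb F$-space $Y$. By $\mathfrak l_j$-equivariance there are real-linear maps $\pi_i:U_j\to Y$ and $\iota_i:Y\to U_j$ such that
$$[be_i,u]=b\otimes\pi_iu,\qquad[be_i,c\otimes y]=\iota_i(\omega(b,c)y).\tag{5}$$

Choose $\mathbb F$-independent $b,b'$ with $\omega(b,b')=0$, for instance in one eigenspace of $K_j$. Then $[be_i,b'e_l]=\delta_{il}(bb'^\dagger+b'b^\dagger)$ lies in $\mathfrak l_j$. The Jacobi identity for $be_i$, $b'e_l$ and $c\otimes y$ becomes
$$\delta_{il}\big(b\,\omega(b',c)+b'\omega(b,c)\big)\otimes y=b\otimes\pi_i\iota_l(\omega(b',c)y)+b'\otimes\pi_l\iota_i(\omega(b,c)y).$$
Taking $c$ with $\omega(b',c)=1$ and $\omega(b,c)=0$ gives
$$\pi_i\iota_l=\delta_{il}.\tag{6}$$
Since $U_j$ is spanned by the images of the $\iota_i$, it is a direct sum of $M$ copies of $Y$.

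Equations (4)–(6) now give
$$[\iota_i(\omega(b,c)y),\iota_ly']=-\delta_{il}\,[c\otimes y,b\otimes y'].$$
Taking $\omega(b,c)=1$ shows that $[\iota_iy,\iota_ly']=\delta_{il}\,\zeta(y,y')$, with $\zeta$ symmetric, central and independent of $i$. Replacing $b$ by $b\gamma$ with $\gamma\in\mathbb F$ gives $\zeta(\bar\gamma y,y')=\zeta(y,\gamma y')$. If $Y$ is written as a space of row vectors, this says that $\zeta(y,y')$ is a linear function of $y^\dagger y'+y'^\dagger y$.

Put $B=B_1\oplus Y^\dagger$ and $\Omega={\rm diag}(\Omega_1,0)$. Identify $\iota_iy$ with $y^\dagger e_i$, and $b\otimes y$ with the off-diagonal hermitian matrix $by+y^\dagger b^\dagger$. Then (5) and (6) are exactly the corresponding brackets in (2).

The three blocks of $Z$ thus define a linear map onto our ideal which preserves the odd bracket. It also preserves the triple product $[[x,y],z]$: on $V_j\oplus U_j$ this is determined by $\mathfrak p_j$, by (5), by $E_jU_j=0$ and by the centrality of $[U_j,U_j]$. The map is therefore a homomorphism with central kernel. It is $\mathfrak s$-equivariant if $\mathfrak s$ acts on $B_1$ through $\mathfrak s_j$ and on $Y$ through $\mathfrak s_\infty$. The ideal is a central quotient of a matrix algebra.

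In the $F(4)$ case, complexify, so that $V_j=\Delta\otimes\mathbb C^2$ with $\Delta$ the spin module of $\mathfrak{so}(7)$. The algebra $\mathfrak r_j$ is a quotient of the $\mathfrak{so}(7)$-coinvariants of $S^2V_j$. These form a three-dimensional space, so $\mathfrak p_j$ has no centre.

As before, $E_j=\Delta\otimes Y$ and $[s\otimes f,V_\infty]\subset s\otimes Y$. By the Jacobi identity, $[s\otimes f,s'\otimes f']$ maps $E_j$ into ${\rm span}(s,s')\otimes Y$. Take $s,s'$ of weights $\frac12(1,1,1)$ and $\frac12(1,-1,-1)$, and $f,f'$ of opposite weights. The bracket is then a non-zero root vector for the root $(1,0,0)$, and this has rank four on $\Delta$. Hence $Y=0$ and $U_j=0$. This proves Theorem 1. ∎

One consequence extends the conclusion of [1] to brane charges. In a super-Poincaré algebra the energy has the form $H=\sum_a[x_a,x_a]$, with the $x_a$ spanning $V$.

**Corollary 1.** *Let $D\geq4$ and let $\mathfrak g$ be positive. If an element $H$ of this form commutes with the supercharges, then every charge in $[V,V]$ is central.*

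*Proof.* If $k\geq1$, the component of $H$ of $K_1$-weight $2$ is non-zero by (1). Then $H$ does not commute with $K_1\in\mathfrak g_0$. So $k=0$ and $V=V'$. ∎

I now spell out the dimensions considered in [5]. For $D=3,9\bmod 8$ let $S$ be the Majorana module, with charge conjugation matrix $C=\eta C^T$. The data of a matrix algebra are
$$B=S\otimes\mathbb F^w,\qquad\Omega=C\otimes\mu,\qquad\mu^\dagger=-\eta\mu,\qquad N=Mw\dim_{\mathbb R}\mathbb F .$$
Expanding $Z$ in the matrices $\Gamma^{(p)}C^{-1}$, normalized to be real, gives $p$-form charges that are $w\times w$ matrices over $\mathbb F$. They are hermitian or anti-hermitian according as $\Gamma^{(p)}C^{-1}$ is symmetric or antisymmetric. Lugo's family is the case $\mathbb F=\mathbb R$, $M=1$.

### $D=11$

Here $\eta=-1$. For $N=1$ the only positive algebras are $\mathfrak{osp}(1|32)$ and the flat algebra with charges $p=1,2,5$. In the latter, the two-form or the five-form or both may be set to zero.

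For $N=2$ one has the central sums of two $N=1$ algebras and the positive central quotients of the following.

| $\mathbb F$ | $M$ | $w$ | ${\rm rank}\,\mu$ | algebra | $\dim\mathfrak g_0$ |
|---|---|---|---|---|---|
| $\mathbb R$ | 1 | 2 | 0 | flat | 2080 |
| $\mathbb R$ | 1 | 2 | 1 | $\mathfrak{osp}(1\vert32)\ltimes$ Heisenberg | 2080 |
| $\mathbb R$ | 1 | 2 | 2 | $\mathfrak{osp}(1\vert64)$ | 2080 |
| $\mathbb R$ | 2 | 1 | 1 | $\mathfrak{osp}(2\vert32)$ | 529 |
| $\mathbb C$ | 1 | 1 | 1 | $\mathfrak{su}(16,16\vert1)$ | 1024 |

The quaternionic series begins at $N=4$ with $\mathfrak{osp}^*(64|2)$.

### $D=9$

Here $\eta=+1$, so for $N=1$ all charges are central. For $N=2$ there are exactly two algebras with non-central charges. They are $\mathfrak{osp}(1|32)$, from $\mathbb F=\mathbb R$ and $w=2$, and $\mathfrak{su}(8,8|1)$, from $\mathbb F=\mathbb C$ and $w=1$.

### $D=3$

Two more kinds of summand occur. Let $\epsilon$ be a symplectic form on $\mathbb R^2$. The first is Nahm's algebra $\mathfrak{psu}(2|2)\ltimes\mathbb R^3$ [2]. It has $V=\mathbb R^2\otimes\mathbb R^4$ and
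$$[s\otimes a,t\otimes b]=(a,b)\,s\!\cdot\! t+\epsilon(s,t)*\!(a\wedge b).\tag{7}$$
Here $s\cdot t\in S^2\mathbb R^2$ is central and $*(a\wedge b)\in\mathfrak{so}(4)$ acts on $\mathbb R^4$.

The second starts from a *core* $\mathfrak p$. This has even part $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak r$ and odd part $\mathbb R^2\otimes A$, with $A$ Euclidean of dimension $m$. Its brackets are
$$\begin{aligned}[s\otimes a,t\otimes b]&=(a,b)(st^T+ts^T)+\epsilon(s,t)R(a,b),\\ R(a,b)c&=(b,c)a-(a,c)b+\varphi(a,b,c).\end{aligned}\tag{8}$$
Symmetric matrices act on $\mathbb R^2$ as in (2), with $\Omega=\epsilon$, and $(\varphi(a,b,c),d)$ is a four-form. The cores are the following.

- For $m\le3$, the algebra $\mathfrak{osp}(m|2)$, with $\varphi=0$.
- For $m=4$, the algebra with $\mathfrak r=\Lambda^2A$ and $\varphi(e_1,e_2,e_3)=\kappa e_4$, $\kappa\ge0$. Put $\alpha=\frac12(1-\kappa)$ and $\beta=\frac12(1+\kappa)$. The core is a form of $D(2,1;\beta/\alpha)$ if $\alpha\neq0$, and is $\mathfrak{psu}(1,1|2)$ with three central charges if $\alpha=0$. With $R_{ab}=R(e_a,e_b)$, define $R_i^\pm$ by $R_{23}=R_1^++R_1^-$, $R_{14}=R_1^+-R_1^-$ and cyclic permutations of $1,2,3$.
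- For $m\ge5$, the forms with compact $\mathfrak r$ of $\mathfrak{osp}(m|2)$, $\mathfrak{su}(1,1|M)$, $\mathfrak{osp}^*(4|2M)$, $F(4)$ and $G(3)$.

Given an orthogonal $\mathfrak r$-module $Y$, define a symmetric form on $A\otimes Y$ by
$$G(a\otimes y,b\otimes y')=(a,b)(y,y')-(y,R(a,b)y').\tag{9}$$
If $G\ge0$, let $U=(A\otimes Y)/\ker G$. Let $\iota_ay\in U$ be the class of $a\otimes y$, and let $\pi_a:U\to Y$ be the transpose of $\iota_a$. Call $Y$ *admissible* if $G\geq0$ and the formulas
$$(s\otimes a)u=s\otimes\pi_au,\qquad(s\otimes a)(c\otimes y)=\epsilon(s,c)\,\iota_ay\tag{10}$$
make $\mathcal R=(\mathbb R^2\otimes Y)\oplus U$ a $\mathfrak p$-module, with $U$ odd.

In that case let $\mathfrak h(Y)=\mathcal R\oplus\mathfrak c$, where the centre $\mathfrak c$ is the space of $\mathfrak p$-coinvariants of the super exterior square of $\mathcal R$. The bracket is the natural map $\mathcal R\times\mathcal R\to\mathfrak c$. For $Y=\mathbb R^2\otimes Y'$, the Lorentz algebra acts on $\mathfrak p\ltimes\mathfrak h(Y)$ diagonally, through $\mathfrak{sl}(2,\mathbb R)\subset\mathfrak p$ and through this new factor $\mathbb R^2$. For the standard choices of $Y$, algebras of this form are familiar from Schrödinger supersymmetry [13].

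**Theorem 2.** *For $D=3$ the positive supersymmetry algebras are exactly the central sums of matrix algebras, copies of $F(4)$, copies of (7), and algebras $\mathfrak p\ltimes\mathfrak h(\mathbb R^2\otimes Y')$. Here $Y'$ is any direct sum, possibly zero, of the following irreducible modules.*

| core | irreducible admissible modules |
|---|---|
| $\mathfrak{osp}(m\vert2)$, $m=1$ or $m\ge5$ | trivial |
| $\mathfrak{osp}(2\vert2)$ | trivial; $\mathbb C$ with $R_{12}=iq$, $0<q\le1$ |
| $\mathfrak{osp}(3\vert2)$ | spin $0$; spin $\frac12$ |
| $m=4$, $\alpha\ne0$ | $R^-=0$ and spin $\sigma$ for $R^+$, if $\beta/\lvert\alpha\rvert=2\sigma+1$ is an integer |
| $m=4$, $\alpha=0$ | $\mathbb C$ with $R^-=0$, $R^+_l=ip_l$, $\lvert p\rvert=1$ |
| $\mathfrak{su}(1,1\vert M)$, $M\ge3$ | the module $\mathbb C$ that occurs in (2) |
| $\mathfrak{osp}^*(4\vert2M)$, $M\ge2$ | the module $\mathbb H$ that occurs in (2) |
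| $F(4)$, $G(3)$ | none |

The proof is in Appendix B. Together the two theorems contain the uniqueness result of [5] and extend it to all dimensions.

**Corollary 2.** *Let $D\geq3$. If the bracket $S^2V\to\mathfrak g_0$ is injective, then $\mathfrak g$ is the matrix algebra with $\mathbb F=\mathbb R$, $M=1$ and $B=V$, for some invariant skew form $\Omega$.*

*Proof.* Injectivity implies (1). It also leaves room for only one summand and for no central quotient.

In a matrix algebra let $b\ne0$ be an eigenvector of $K$, so that $b^\dagger\Omega b=0$. Then $[be_1,be_2]=0$ if $M\ge2$, and $[be_1,(bi)e_1]=0$ if $\mathbb F\ne\mathbb R$. The algebra $F(4)$ is excluded by dimension. In (7) and (8), $[s\otimes a,s\otimes b]=0$ for $a\perp b$, so only the core with $m=1$ survives. It gives a real matrix algebra with $M=1$. ∎

## Conclusions

Positivity and Lorentz covariance determine all finite-dimensional superalgebras generated by spinor supercharges in $D\geq3$. For $D\ge7$ the answer is the single formula (2), up to central sums. The $p$-form charges can be removed or identified with one another in a given summand only through its centre.

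The proof of Theorem 1 used only that $\mathfrak s$ is simple and contains a boost together with a commuting rotation. It therefore applies to $\mathfrak{so}(t,s)$ for all $t\ge1$ and $s\ge3$, with $F(4)$ occurring when a spinorial embedding in $\mathfrak{so}(2,5)$ exists. This includes the anti-de Sitter and conformal signatures.

Odd generators of higher spin, and odd generators with vanishing square, lie outside the hypotheses. Both occur in algebras used to build brane actions, such as [14], and nothing is claimed about them here.

## Appendix A. The simple quotients

By Lemma 3, the quotient of $\mathfrak p_j$ by its centre is simple. Its even part is the sum of a hermitian simple algebra $\mathfrak l_j$ and a compact algebra acting by skew matrices. Its odd part is therefore completely reducible. By Kac's classification [15] it is a classical complex simple superalgebra regarded as real, or a real form of one. The first alternative is impossible, since a complex simple Lie algebra is not hermitian.

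The element $K_j$ has only the eigenvalues $\pm1$ on the odd part. This excludes $Q(n)$, whose odd part is the adjoint module. It also excludes $P(n)$, whose odd part contains the symmetric square of the defining module of $\mathfrak{sl}(n+1)$. Indeed, $K_j$ would have both eigenvalues $\pm\frac12$ on the defining module, and hence eigenvalue $0$ on its square.

The real forms of the remaining algebras are listed in [15, 16].

- **Type $\mathfrak{sl}$.** The forms over $\mathbb H$, and those with even part $\mathfrak{sl}(n,\mathbb C)$, have no hermitian ideal. The split forms have none, or else have a second non-compact ideal or a central generator with real eigenvalues. This leaves $\mathfrak{su}(p,q|M)$ modulo its centre.
- **Type $\mathfrak{osp}$.** The even part is $\mathfrak{so}(p,q)\oplus\mathfrak{sp}(n,\mathbb R)$ or $\mathfrak{so}^*(2n)\oplus\mathfrak{sp}(p,q)$. In the first case $\mathfrak l_j=\mathfrak{sp}(n,\mathbb R)$, and in the second $\mathfrak{sp}(p,q)$ is never hermitian. So $pq=0$ in both.
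- **Exceptional types.** The possible even parts are $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{so}(4)$ for $D(2,1;a)$ and $\mathfrak{sl}(2,\mathbb R)\oplus G_2$, with $G_2$ compact, for $G(3)$. For $F(4)$ they are $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{so}(7)$ and $\mathfrak{so}(2,5)\oplus\mathfrak{su}(2)$.

The algebras of the first two types are given by (2) with invertible $\Omega$, modulo the centre. Reversing the sign of the odd bracket amounts to $\Omega\to-\Omega$.

## Appendix B. Three dimensions

The algebra (7) and the cores are visibly positive. The module $\mathcal R$ has an invariant form, equal to $\epsilon(c,b)(y,y')$ on $c\otimes y,\ b\otimes y'$ and to the inner product on $U$. This form is a functional on $\mathfrak c$ that is positive on squares. So $\mathfrak p\ltimes\mathfrak h(Y)$ is positive, as one sees by first projecting a vanishing sum of squares to $\mathfrak p$. It is generated by its odd part, because $\pi_a\iota_a=(a,a)$.

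For the converse, only $V'$ and the ideals with $\mathfrak l_j=\mathfrak{sl}(2,\mathbb R)$ remain to be treated.

**The part $V'$.** Write $V'=\mathbb R^2\otimes A$. As shown in the main text, the vector charges are central. The scalar charges act on $A$, preserve the inner product $\lambda([s\otimes a,s\otimes b])$ for fixed $s\neq 0$, and define a product $R(a,b)c$. The Jacobi identities make this product alternating and make each $R(a,b)$ a derivation of it. So $A$ is a 3-Lie algebra with an invariant Euclidean metric, as also noted in [8].

Every such algebra is an orthogonal sum of an abelian one and of four-dimensional ones whose product is a multiple of the volume form [17]. Brackets between different summands act trivially and so are central. They then vanish, by invariance under the $\mathfrak{so}(4)$ of a four-dimensional summand. The same invariance leaves one vector charge in each such summand. This gives copies of (7) and a central quotient of a flat algebra.

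**Reduction to a core.** Let $\mathfrak l_j=\mathfrak{sl}(2,\mathbb R)$ and $V_j=\mathbb R^2\otimes A$. Equivariance and positivity give the first line of (8), for a suitable sign of $\epsilon$. The only linear relation among the three terms $\epsilon(s,t)u$, $\epsilon(t,u)s$, $\epsilon(u,s)t$ is that their sum vanishes. Hence the Jacobi identity gives the second line, with $\varphi$ alternating.

For $m\le4$ this makes $\mathfrak p_j$ a central quotient of a core. For $m\ge5$, Appendix A gives the list, and the centre of $\mathfrak p_j$ is zero. Indeed, $\mathfrak r_j$ is a quotient of $\Lambda^2A$, and $\Lambda^2A$ has no invariants except the one giving the $\mathfrak u(1)$ of $\mathfrak{su}(1,1|M)$.

Equivariance gives $E_j=\mathbb R^2\otimes Y$ and the formulas (10), with $U=U_j$. Define a bilinear form on $Y$ by $\lambda([c\otimes y,b\otimes y'])=\epsilon(c,b)(y,y')$. It is symmetric and $\mathfrak r_j$-invariant, and (4) says that $\pi_a$ is the transpose of $\iota_a$. The odd–odd relations on $E_j$ and on $U$ are, respectively,
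$$\pi_a\iota_b=(a,b)-R(a,b)|_Y,\qquad\iota_a\pi_b-\iota_b\pi_a=R(a,b)|_U.\tag{11}$$

The first relation shows that the form on $Y$ is positive definite, that $G\geq0$, and that $U=(A\otimes Y)/\ker G$. So $Y$ is admissible. It is spinorial under $\mathfrak s_\infty$, since $\iota_a$ embeds it in $V_\infty$ for $a\ne0$. Hence $Y=\mathbb R^2\otimes Y'$. The brackets within $E_j\oplus U_j$ are central, so the ideal is a central quotient of $\mathfrak p\ltimes\mathfrak h(Y)$.

**The admissible modules.** If $G\ge0$, the first relation in (11) holds by construction. Applied to $\iota_cy$, the second is equivalent to
$$\iota_aR(b,c)+\iota_bR(c,a)+\iota_cR(a,b)+\iota_{\varphi(a,b,c)}=0.\tag{12}$$
It suffices to test (12) for $a,b,c$ in an orthonormal basis, after composing with each $\pi_d$. For $d\in\{a,b,c\}$ it holds automatically, because
$$[R(c,a),R(b,c)]=R(a,b)-R(c,\varphi(a,b,c)).$$

*Case $m\le3$.* Only $G\ge0$ is required. For $m=1$ there is no condition. For $m=2$ the eigenvalues of $G$ are $1\pm q$. For $m=3$ and spin $\sigma$ they are $1+\sigma$, then $0$ if $\sigma>0$, and $-\sigma$ if $\sigma\ge1$. This gives the corresponding entries of the table.

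*Case $m=4$.* The remaining component of (12) is $R_{14}R_{23}+R_{24}R_{31}+R_{34}R_{12}+\kappa=0$. Since $\kappa=\beta^2-\alpha^2$, it reads
$$\alpha^2-\sum_i(R_i^+)^2=\beta^2-\sum_i(R_i^-)^2.\tag{13}$$
On $A$ one has $R^+_i=2\alpha J_i^+$ and $R_i^-=2\beta J^-_i$, where the $J_i^\pm$ are the skew spin-$\frac12$ generators of the two factors of $\mathfrak{so}(4)$. Then $G=G^++G^-$, with
$$G^+=\alpha-2\sum_iJ_i^+\otimes R_i^+,\qquad G^-=\beta-2\sum_iJ_i^-\otimes R_i^- .$$

Take an irreducible constituent of $Y_{\mathbb C}$. If $R^-$ has spin $\sigma'$, the eigenvalues of $G^-$ are $\beta(2\sigma'+1)$ and, when $\sigma'>0$, its negative. If $\alpha\ne0$, the same holds for $G^+$ with $\alpha$ and $\sigma$. If $\alpha=0$, the $R_l^+$ are scalars $ip_l$ and $G^+$ has eigenvalues $\pm|p|$. All combinations of eigenvalues occur.

Equation (13) says that the eigenvalues of $G^+$ and $G^-$ have the same modulus. If $\sigma'>0$, then $G\ge0$ requires $G^+$ to be positive, so $\alpha>0$ and $\sigma=0$. But then $\alpha=\beta(2\sigma'+1)>\beta$, which is false. So $\sigma'=0$. In that case $G\geq0$ holds, and (13) becomes $|\alpha|(2\sigma+1)=\beta$, or $|p|=1$ if $\alpha=0$.

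*Case $m\ge5$.* A four-plane on which the four-form has maximal modulus is closed under $\varphi$, by the first-derivative test. The case $m=4$ applies to any closed four-plane. It shows that a non-zero subalgebra $\mathfrak{su}(2)\subset\mathfrak r$, spanned by the $R_i^-$, annihilates $Y$.

If $\mathfrak r$ is simple, $Y$ is therefore trivial. For $Y\neq0$, (12) then holds exactly when $\varphi=0$. This settles $\mathfrak{osp}(m|2)$, $F(4)$ and $G(3)$.

For $\mathfrak{su}(1,1|M)$ and $\mathfrak{osp}^*(4|2M)$, use the four-plane of the subalgebra with $M=2$ and $M=1$, respectively. Formula (2) with singular $\Omega$ supplies an admissible module $\mathbb F$, whose kernel in $\mathfrak r$ is the simple ideal $\mathfrak{su}(M)$ or $\mathfrak{sp}(M)$. The $R_i^-$ lie in this ideal, so it annihilates every admissible module. The $R_i^+$ span the quotient $\mathfrak u(1)$ or $\mathfrak{su}(2)$, and (13) fixes their action. Hence $\mathbb F$ is the only irreducible admissible module. This proves Theorem 2. ∎

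## References

[1] R. Haag, J. Łopuszański and M. Sohnius, Nucl. Phys. B88 (1975) 257.

[2] W. Nahm, Nucl. Phys. B135 (1978) 149.

[3] J. A. de Azcárraga, J. P. Gauntlett, J. M. Izquierdo and P. K. Townsend, Phys. Rev. Lett. 63 (1989) 2443.

[4] J. W. van Holten and A. Van Proeyen, J. Phys. A15 (1982) 3763.

[5] A. R. Lugo, hep-th/9710008.

[6] D. V. Alekseevsky, V. Cortés, C. Devchand and A. Van Proeyen, hep-th/0311107.

[7] R. D'Auria, S. Ferrara, M. A. Lledó and V. S. Varadarajan, hep-th/0010124; M. A. Lledó and V. S. Varadarajan, hep-th/0111105.

[8] P. de Medeiros, arXiv:2410.07950.

[9] K.-H. Neeb and H. Salmasian, arXiv:1012.2809.

[10] S. Azam and K.-H. Neeb, arXiv:1407.4209.

[11] K.-H. Neeb, *Holomorphy and Convexity in Lie Theory*, de Gruyter, 2000.

[12] E. B. Vinberg, Funct. Anal. Appl. 14 (1980) 1.

[13] C. Duval and P. A. Horváthy, hep-th/0508079; A. Sciarrino and P. Sorba, arXiv:1008.2885.

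[14] E. Sezgin, hep-th/9609086.

[15] V. G. Kac, Adv. Math. 26 (1977) 8.

[16] M. Parker, J. Math. Phys. 21 (1980) 689; V. V. Serganova, Funct. Anal. Appl. 17 (1983) 200.

[17] P.-A. Nagy, arXiv:0712.1398; G. Papadopoulos, arXiv:0804.2662; J. P. Gauntlett and J. B. Gutowski, arXiv:0804.3078.
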